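\documentclass{amsproc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\cz}{{\mathbb C}}
\newcommand{\gz}{{\mathbb Z}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\WRes}{\mathrm{WRes}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\skp}[2]{\langle#1,#2\rangle}

\begin{document}
\title[The residue of a projective pseudodifferential projection]{
An Elementary Proof that the Noncommutative Residue Vanishes on
Projective Pseudodifferential Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seiler and Strohmaier showed that the noncommutative residue of a projective
pseudodifferential projection vanishes on closed oriented manifolds of odd
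dimension. We give a short proof which is valid on every closed manifold.
An embedding into Euclidean space and the binomial formula express the
projection as a sum of commutators plus an explicit remainder. Counting
derivatives in the composition formula shows that the order of this remainder
is too low to contribute to the residue. The argument needs no $K$-theory,
Dirac operators or invariant theory, and it includes the case of operators on
a vector bundle.
\end{abstract}

\maketitle

\section{Introduction}

Modulo smoothing operators, the classical pseudodifferential operators on a
closed manifold $X$ form an algebra that is glued together from local algebras
of matrix-valued symbols. The gluing does not require a vector bundle. Mathai,
Melrose and Singer \cite{MMS06} carried it out for a bundle $\calA$ of matrix
algebras, an Azumaya bundle, and obtained the calculus of projective
pseudodifferential operators. As in the usual calculus, the noncommutative
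residue is a trace on the resulting algebra.

For operators on a vector bundle, Wodzicki \cite{Wo84} found that the residue of
a projection is zero. By \cite{BL99} this is equivalent to the regularity of
$\eta$-functions at the origin, which is due to Atiyah, Patodi and Singer
\cite{APS76} and to Gilkey \cite{G81}, and was proved using $K$-theory.
Seiler and Strohmaier \cite{SS10} treated the projective case. They showed that
the residue induces a homomorphism on the twisted $K$-group
$K^0(S^*X,\pi^*\calA)$, and their main result \cite[Theorem 6.1]{SS10} says that
this homomorphism is zero if $X$ is oriented and of odd dimension. They use a
twisted Leray--Hirsch theorem to pass to spectral projections of projective
Dirac operators, and then appeal to a theorem of Branson and Gilkey \cite{BG92}
which rests on invariant theory.

Two further approaches are known in the untwisted setting. Boutet de Monvel
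\cite{BdM06} proved the vanishing for generalized Szeg\H{o} projectors by
embedding into a contact sphere and resolving modules over its Toeplitz algebra.
Perrot \cite{Pe11} showed, by means of an algebraic JLO formula, that the residue
is zero in the periodic cyclic cohomology of the symbols of order at most zero.
Our argument shares the use of an embedding with the first approach, and its
purely symbolic character with the second.

In this paper we prove the theorem of Seiler and Strohmaier directly, with no
assumption on the dimension or the orientability of $X$. We show that a
projection $P$ of order zero is a sum of commutators plus an operator of order
$-n-1$, where $n=\dim X$. There are two steps. First, an identity that holds in
any algebra expresses $P$, modulo commutators, as a coefficient of the $N$-th
power of a curvature-like element $R$. Second, we build $R$ from the coordinate
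functions of an embedding $X\subset\rz^N$ and their gradients, and read off the
order of this coefficient from the composition formula. The terms of order $-n$
disappear by Euler's identity for the principal symbol of $P$.

The first step is a variant of a known device. Expressing the trace of a
projection through its commutators with position and momentum operators is
familiar from index theory on Euclidean space, see \cite{Fe96,ENN96}. That even
powers of an odd element have trace zero is the observation used in Rosset's
proof of the Amitsur--Levitzki theorem \cite{Ro76}. In the second step we give
weights to anticommuting variables, in the spirit of Getzler \cite{Ge83}. What we
believe to be new is the use of the Euclidean identity on $X$ itself, with more
coordinates than dimensions, and the counting argument that makes this possible.

Section \ref{sec:setting} only sets up the objects that occur in the theorem.
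The proof is contained in Sections \ref{sec:algebra}--\ref{sec:vanish}.

\section{Convolution bundles and projective operators}\label{sec:setting}

We work in the setting of \cite{SS10}, except that no $*$-structure is needed.
Throughout, $X$ is a closed manifold of dimension $n\ge1$, and a projection is
an element $P$ with $P^2=P$.

\subsection{The symbol algebra}

A \emph{convolution bundle} is a vector bundle $F$ over a neighborhood of the
diagonal in $X\times X$, with fibre the complex matrices $\Mat(k)$ and with an
associative product $F_{(x,y)}\otimes F_{(y,z)}\to F_{(x,z)}$. This product is
required to become matrix multiplication in suitable trivializations over sets
$U_\alpha\times U_\alpha$, where the $U_\alpha$ are coordinate neighborhoods
covering $X$. The restriction of $F$ to the diagonal is an Azumaya bundle
$\calA$. The usual calculus on a vector bundle $E$ corresponds to
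$F=E\boxtimes E^*$.

A \emph{projective pseudodifferential operator} of order $m$ is a distributional
section $A$ of $F$ which is smooth off the diagonal and which, in each
trivialization, is the kernel of a classical $k\times k$ pseudodifferential
operator $A_\alpha$ of order $m$. Kernels refer to a fixed smooth positive
density. We write $L^m$ for the space of these sections modulo smooth ones, and
$L=\bigcup_{m\in\gz}L^m$. Over $U_\alpha$ an element of $L^m$ is given by its
symbol, a formal series $a=a_m+a_{m-1}+\ldots$ of $\Mat(k)$-valued functions
$a_j(x,\xi)$ that are positively homogeneous of degree $j$ in $\xi\neq0$. The
product in $L$ is given by
\begin{equation}\label{eq:comp}
 a\#b=\sum_{\kappa}\frac{(-i)^{|\kappa|}}{\kappa!}\,
 \partial_\xi^\kappa a\;\partial_x^\kappa b .
\end{equation}

Any two trivializations are related just as for a vector bundle (compare
\cite[Proposition 2.4]{SS10}). Indeed, the transition function $\phi$ satisfies
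$$\phi(x,y)(B)\,\phi(y,z)(C)=\phi(x,z)(BC),\qquad B,C\in\Mat(k).$$
Fix $z\in U_\alpha\cap U_\beta$. The automorphism $\phi(z,z)$ is conjugation by
some matrix $c$, and $\phi(z,y)(1)$ is inverse to $\phi(y,z)(1)$. With
$g(x)=\phi(x,z)(1)\,c$ we get
$$\phi(x,y)(B)=\phi(x,z)(1)\;\phi(z,z)(B)\;\phi(z,y)(1)=g(x)Bg(y)^{-1},$$
that is,
\begin{equation}\label{eq:gauge}
 A_\beta=gA_\alpha g^{-1}\quad\text{on }U_\alpha\cap U_\beta .
\end{equation}

In particular, smooth functions on $X$ define elements of $L^0$. Moreover, for
every vector field $V$ there is a $Z\in L^1$ which in each trivialization has the
form
\begin{equation}\label{eq:lift}
 Z_\alpha=V+\Gamma_\alpha(x),\qquad\Gamma_\alpha\in C^\infty(U_\alpha,\Mat(k)).
\end{equation}
To obtain it, take a partition of unity $\{\chi_\alpha\}$, regard $\chi_\alpha V$
as an operator in the trivialization over $U_\alpha$, and sum over $\alpha$.
By \eqref{eq:gauge}, a change of trivialization alters each summand only by a
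matrix-valued function.

\subsection{The noncommutative residue}

For $A\in L$ with local symbol $a$ put
$$\WRes_x(A)=\Big(\int_{|\xi|=1}\tr a_{-n}(x,\xi)\,dS(\xi)\Big)\,|dx|,
  \qquad \WRes(A)=\int_X\WRes_x(A).$$
We use the two basic properties of the residue for operators on a vector bundle
over $X$: the density $\WRes_x$ is independent of coordinates and local frames,
and $\WRes$ vanishes on commutators \cite{Wo87}; see also \cite{FGLS}.

Both carry over to $L$, as in \cite[Theorem 3.3]{SS10}. For the first this is
clear from \eqref{eq:gauge}. For the second, take a partition of unity
$\{\psi_j\}$ so fine that any two supports which meet lie in a common $U_\alpha$,
and write $[A,B]=\sum_{j,l}[\psi_jA,\psi_lB]$. Terms with disjoint supports
vanish by \eqref{eq:comp}. Each remaining term can be regarded as a commutator of
operators on the trivial bundle $X\times\cz^k$. Hence, if $[L,L]$ denotes the
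linear span of all commutators,
\begin{equation}\label{eq:kernel}
 \WRes=0\quad\text{on }[L,L]+L^{-n-1}.
\end{equation}

Let $\pi:S^*X\to X$ be the co-sphere bundle. The twisted $K$-group
$K^0(S^*X,\pi^*\calA)$ is generated by the classes of smooth projections
$p\in C^\infty(S^*X,\pi^*\Mat_M(\calA))$, $M\ge1$. Each such $p$ is the principal
symbol of a projection $P$ of order zero for the convolution bundle $\Mat_M(F)$.
One can take
$$P=\tfrac12\big(1+Q(1-S)^{-1/2}\big),\qquad S=1-Q^2,$$
where $Q$ has principal symbol $2p-1$, so that $S$ has order $-1$ and the
binomial series can be summed asymptotically. The homomorphism studied in
\cite{SS10} is
\begin{equation}\label{eq:wres}
 \WRes:K^0(S^*X,\pi^*\calA)\longrightarrow\cz,\qquad [p]\mapsto\WRes(P).
\end{equation}
We need not know in advance that it is independent of the choices, since we shall
show that $\WRes(P)=0$ for every choice.

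\section{Projections modulo commutators}\label{sec:algebra}

In this section $L$ may be any unital complex algebra. Let $\Lambda$ be the
complex exterior algebra on $2N$ generators $e_1,\ldots,e_N,f_1,\ldots,f_N$, and
let
$$\omega=f_1e_1+\ldots+f_Ne_N .$$
This element is central, and $\omega^N=N!\,f_1e_1\cdots f_Ne_N$ spans the part of
$\Lambda$ of degree $2N$. We compute in the algebra $L\otimes\Lambda$, in which
$L$ commutes with $\Lambda$. The component of degree $2N$ of
$A\in L\otimes\Lambda$ is written as $A_\tp\,\omega^N$ with $A_\tp\in L$.

\begin{proposition}\label{prop:algebra}
Let $P\in L$ be a projection, let $\theta\in L\otimes\Lambda$ be of degree one,
and set
\begin{equation}\label{eq:R}
 R=P(\theta^2-\omega)P+P[\theta,P]^2 .
\end{equation}
Then $P\equiv(-1)^N(R^N)_\tp$ modulo $[L,L]$.
\end{proposition}

\begin{proof}
Put $T=P\theta P$. Since $P[\theta,P]^2=-P\theta(1-P)\theta P$, we have
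$R=T^2-\omega P$. As $PT=TP=T$, the binomial formula gives
$$R^N=(-\omega)^NP+\sum_{j=1}^N\binom Nj(-\omega)^{N-j}\,T^{2j}.$$
For $A,B\in L$ and odd $\eta,\zeta\in\Lambda$ we have
$(A\eta)(B\zeta)+(B\zeta)(A\eta)=[A,B]\,\eta\zeta$. Therefore
$2T^{2j}=T\,T^{2j-1}+T^{2j-1}\,T$ belongs to $[L,L]\otimes\Lambda$ for every
$j\ge1$.
\end{proof}

\section{Operators associated with an embedding}\label{sec:embedding}

Let $L$ again be the symbol algebra, and let $P\in L^0$ be a projection with
principal symbol $p$. Choose an embedding $u=(u_1,\ldots,u_N):X\to\rz^N$, of
codimension $d=N-n$. We regard tangent vectors of $X$ as vectors in $\rz^N$, and
denote by $\xi^\sharp\in T_xX$ the vector with $\xi(W)=\skp{\xi^\sharp}{W}$ for
all $W\in T_xX$.

Let $V_j$ be the vector field obtained by projecting the $j$-th unit vector
$\varepsilon_j$ orthogonally onto $TX$, and choose $Z_j\in L^1$ associated with
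$V_j$ as in \eqref{eq:lift}. We shall apply Proposition \ref{prop:algebra} to
\begin{equation}\label{eq:theta}
 \theta=\sum_{j=1}^N(u_je_j+Z_jf_j).
\end{equation}
Elements of $L\otimes\Lambda$ have local symbols with values in
$\Mat(k)\otimes\Lambda$, and these are again multiplied by \eqref{eq:comp}.
For $v\in\rz^N$ write $e(v)=\sum_jv_je_j$ and $f(v)=\sum_jv_jf_j$.

\begin{definition}\label{def:weight}
A function of $(x,\xi)$ with values in $\Mat(k)\otimes\Lambda$ has \emph{weight}
$m$ if, for every $l$, the coefficient of each monomial containing exactly $l$ of
the generators $f_j$ is positively homogeneous of degree $m+l$ in $\xi$.

For $\xi\neq0$ we denote by $\Lambda_{x,\xi}$ the unital subalgebra of $\Lambda$
generated by $f_1,\ldots,f_N$ and all $e(v)$ with $v\perp\xi^\sharp$.
\end{definition}

Weights add under pointwise products. An $x$-derivative preserves the weight, and
a $\xi$-derivative lowers it by one. The algebra $\Lambda_{x,\xi}$ is generated
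by $2N-1$ elements of degree one, so its elements have no component of degree
$2N$.

\begin{proposition}\label{prop:symbols}
Near any point of $X$ the following holds.
\begin{itemize}
 \item[(i)] The symbol of $\theta^2-\omega$ equals
  $\lambda_1\mu_1+\ldots+\lambda_d\mu_d+\gamma$. Here $\gamma$ has weight $-2$,
  while $\lambda_r(x,\xi)$ and $\mu_r(x)$ are linear combinations of the
  generators of $\Lambda$ with scalar coefficients, and have weight $0$ and $-1$,
  respectively.
 \item[(ii)] The symbol of $[\theta,P]$ is the sum of a term $q$ of weight $-1$
  and terms of lower weight.
 \item[(iii)] The values at $(x,\xi)$ of
  \begin{equation}\label{eq:list}
   p,\quad q,\quad\gamma,\quad\lambda_r,\quad\mu_r,\quad
   \partial_{\xi_h}\lambda_r,\quad\partial_{x_h}\mu_r
  \end{equation}
  belong to $\Mat(k)\otimes\Lambda_{x,\xi}$, for $1\le r\le d$ and $1\le h\le n$.
\end{itemize}
\end{proposition}

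\begin{proof}
(i) Let $\nu_1,\ldots,\nu_d$ be a local orthonormal frame of the normal bundle,
with components $\nu_{rj}$, so that
\begin{equation}\label{eq:V}
 V_j=\varepsilon_j-\sum_r\nu_{rj}\,\nu_r .
\end{equation}
Since $[u_j,u_l]=0$ and $[Z_j,u_l]=V_j(u_l)=\delta_{jl}-\sum_r\nu_{rj}\nu_{rl}$,
we have
$$\theta^2-\omega=\sum_re(\nu_r)f(\nu_r)+\sum_{j<l}[Z_j,Z_l]\,f_jf_l .$$
By \eqref{eq:lift}, $[Z_j,Z_l]=[V_j,V_l]+c_{jl}(x)$ with matrix-valued functions
$c_{jl}$. A vector field $W$ has symbol $i\skp{\xi^\sharp}{W}$, and
$[V_j,V_l]=\partial_{V_j}V_l-\partial_{V_l}V_j$, where $\partial_W$ is the
componentwise derivative along $W$. Using \eqref{eq:V} and
$\xi^\sharp\perp\nu_r$, we find that $\sum_{j<l}[V_j,V_l]f_jf_l$ has the symbol
$$i\sum_{j,l}\skp{\xi^\sharp}{\partial_{V_j}V_l}\,f_jf_l
  =-i\sum_r\sum_j\skp{\xi^\sharp}{\partial_{V_j}\nu_r}\,f_j\,f(\nu_r).$$
Thus (i) holds with
\begin{equation}\label{eq:factors}
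 \lambda_r=e(\nu_r)-i\sum_j\skp{\xi^\sharp}{\partial_{V_j}\nu_r}f_j,\qquad
 \mu_r=f(\nu_r),\qquad\gamma=\sum_{j<l}c_{jl}f_jf_l .
\end{equation}

(ii) By \eqref{eq:comp}, $[u_j,P]$ has order $-1$ and leading term
$i\sum_h\partial_{\xi_h}p\;\partial_{x_h}u_j$. The commutator $[Z_j,P]$ has order
$0$, because $Z_j$ has a scalar principal symbol. If $q_j$ denotes its component
of degree $0$, then (ii) holds with
\begin{equation}\label{eq:q}
 q=i\sum_{h=1}^n\partial_{\xi_h}p\;e(\partial_{x_h}u)+\sum_{j=1}^Nq_jf_j .
\end{equation}

(iii) Except for $q$, this is immediate from \eqref{eq:factors} and
$\nu_r\perp\xi^\sharp$. Since $\skp{\xi^\sharp}{\partial_{x_h}u}=\xi_h$, the
vectors $v_h=\partial_{x_h}u-\xi_h\,\xi^\sharp/|\xi^\sharp|^2$ are orthogonal to
$\xi^\sharp$. As $p$ is homogeneous of degree zero, Euler's identity gives
$\sum_h\xi_h\partial_{\xi_h}p=0$. We may therefore replace $\partial_{x_h}u$ by
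$v_h$ in \eqref{eq:q}, which proves the assertion for $q$.
\end{proof}

\section{Vanishing of the residue}\label{sec:vanish}

\begin{theorem}\label{thm:vanish}
Let $X$ be a closed manifold of dimension $n\ge1$ and let $F$ be a convolution
bundle. Then every projection $P\in L^0$ belongs to $[L,L]+L^{-n-1}$.
Consequently $\WRes(P)=0$, and the homomorphism \eqref{eq:wres} is zero.
\end{theorem}

For oriented $X$ of odd dimension the last assertion is
\cite[Theorem 6.1]{SS10}.

\begin{proof}
The consequences follow from the first assertion and \eqref{eq:kernel}, applied
to the bundles $\Mat_M(F)$. Define $\theta$ by \eqref{eq:theta} and $R$ by
\eqref{eq:R}. In view of Proposition \ref{prop:algebra} it suffices to show that
\begin{equation}\label{eq:goal}
 (R^N)_\tp\in L^{-n-1},
\end{equation}
and this can be checked locally.

Let $a=p+\ldots$ and $b=q+\ldots$ be the symbols of $P$ and $[\theta,P]$, split
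into components of decreasing weight. By Proposition \ref{prop:symbols} the symbol
of $R$ is
\begin{equation}\label{eq:symbolR}
 \sum_{r=1}^da\#(\lambda_r\mu_r)\#a\;+\;a\#\gamma\#a\;+\;a\#b\#b .
\end{equation}
Multiply $N$ copies of this expression by means of \eqref{eq:comp}, and
distribute all derivatives by the product rule, also within the products
$\lambda_r\mu_r$. This writes the symbol of $R^N$ as a series with finitely many
terms of each weight. Each term is a constant times a pointwise product, whose
factors are the $\lambda_r$, the $\mu_r$, $\gamma$ and components of $a$ and $b$,
possibly differentiated.

Let $w$ be such a term, not identically zero. Suppose that in $s$ of the $N$
copies of \eqref{eq:symbolR} a summand of the first kind was chosen. Then $w$ has
$s$ factors of type $\lambda$ and $s$ factors of type $\mu$. By \eqref{eq:comp},
the total number of $x$-derivatives applied to the factors of $w$ equals the total
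number of $\xi$-derivatives; call it $t$. The weight of $w$ is at most
$-s-2(N-s)-t$. Since $\omega^N$ contains $N$ of the generators $f_j$, the function
$w_\tp$ is homogeneous of degree
\begin{equation}\label{eq:degree}
 m:=\mathrm{weight}(w)+N\le s-t-N ,
\end{equation}
and equality holds only if no components of $a$ and $b$ other than $p$ and $q$
occur in $w$.

Assume that $m\ge-n$. We have to show that $w_\tp=0$. By \eqref{eq:degree},
$$t\le s-d .$$
Each $\mu_r$ is of degree one and has scalar coefficients, so a product that
contains it twice is zero. Hence at most $d$ of the factors of type $\mu$ are
undifferentiated. The others, at least $s-d$ in number, each carry an
$x$-derivative, because $\mu_r$ does not depend on $\xi$. It follows that $t=s-d$,
that equality holds in \eqref{eq:degree}, and that all $x$-derivatives fall on
distinct factors of type $\mu$.

For the same reason, at least $s-d=t$ of the factors of type $\lambda$ are
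differentiated. No $x$-derivative is left for them. So all $t$ of the
$\xi$-derivatives fall on distinct factors of type $\lambda$.

Thus every factor of $w$ is in the list \eqref{eq:list}. By Proposition
\ref{prop:symbols}(iii), $w(x,\xi)$ belongs to $\Mat(k)\otimes\Lambda_{x,\xi}$,
and therefore $w_\tp=0$. This proves \eqref{eq:goal}.
\end{proof}

\begin{remark}
The commutators in Theorem {\rm\ref{thm:vanish}} involve operators of positive
order. This cannot be avoided: the matrix trace of the principal symbol at a fixed
point of $S^*X$ is a trace on $L^0$ that vanishes on $L^{-1}$, but not on the
projection $P=1$.
\end{remark}

\end{document}
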